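\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\da}{\partial_t^\alpha}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\osc}{osc}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Forced Hamilton-Jacobi equations with Caputo derivative]{Large time behavior of Hamilton-Jacobi equations with Caputo time derivative under periodic, almost periodic and random forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
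We study Hamilton-Jacobi equations on the torus with a Caputo derivative of order $\alpha\in(0,1)$ and a coercive Hamiltonian whose time dependence is driven by an arbitrary ergodic flow. Without convexity, we show that the ergodic problem has stationary solutions, that they are determined by their time averages, and that they are almost periodic when the Hamiltonian is. For convex Hamiltonians we prove that the solution of the Cauchy problem, corrected by a function of time, converges almost surely to a stationary solution, which we identify through Mather measures. In particular, under periodic forcing every corrected solution becomes periodic with the period of the forcing. This is false for $\alpha=1$. An almost periodic example shows that the exceptional null set cannot be removed in general.
\end{abstract}

\maketitle

\section{Introduction.}

This paper deals with the behavior as $t\to+\infty$ of the solution of
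\begin{equation}\label{eq}
\da u+H(x,Du,\theta_t\omega)=0\quad\text{in } Q:=\T^N\times(0,+\infty),\qquad u(\cdot,0)=g\in\mathrm{Lip}(\T^N).
\end{equation}
Here $\da$ is the Caputo derivative of order $\alpha\in(0,1)$. Once $u$ is extended by $g$ to negative times, it is given by
\begin{equation}\label{Caputo}
\da\phi(t)=\int_0^\infty(\phi(t)-\phi(t-s))K(s)\,ds,\qquad K(s)=\frac{\alpha\,s^{-1-\alpha}}{\Gamma(1-\alpha)}.
\end{equation}
We use the same formula for functions with a nonconstant past.

The time dependence comes from a continuous flow $(\theta_t)_{t\in\R}$ on a compact metric space $\Omega$, with an ergodic invariant probability measure $\PP$. The equation is autonomous if $\Omega$ is a point, periodic if $\Omega=\R/\Z$, and almost periodic if $\theta$ is a minimal translation flow on a compact abelian group. Stationary ergodic random Hamiltonians with uniform local bounds and moduli of continuity are covered by taking for $\Omega$ the closure of the set of realizations.

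We assume throughout that $H\in C(\T^N\times\R^N\times\Omega)$ and that, for some $C_H,\gamma>0$,
\begin{align}
&H(x,p,\omega)\geq C_H^{-1}|p|-C_H,\label{H1}\\
&H(x,p,\theta_t\omega)-H(x,p,\omega)\leq C_H|t|^\gamma(1+|H(x,p,\omega)|)\quad\text{for }|t|\leq1.\label{H2}
\end{align}
For the convergence theorem we also require that
\begin{equation}\label{H3}
p\mapsto H(x,p,\omega)\text{ is convex.}
\end{equation}
A model is $a(x,t)|p|^m-f(x,t)$ with $m\geq1$, $\inf a>0$ and coefficients that are H\"older continuous in time. Every autonomous, continuous, convex and coercive Hamiltonian is admissible.

Let us recall what happens when $\alpha=1$. In the autonomous case, solutions converge up to a linear drift under strict convexity or other structure conditions, see Fathi~\cite{F}, Namah and Roquejoffre~\cite{NR}, and Barles and Souganidis~\cite{BS1}. Convexity alone is not enough~\cite{BS2}. With periodic forcing, Fathi and Mather~\cite{FM} showed that convergence to a solution having the period of the forcing fails even for Tonelli Hamiltonians. On the circle the limit may have a larger period~\cite{BR}, and there are also recurrent solutions in higher dimension which are not periodic~\cite{Ch}. For random forcing, attracting global solutions are obtained in~\cite{EKMS,IK,DS} by exploiting the independence in time of the noise.

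For $\alpha<1$, well-posedness is due to Giga and Namba~\cite{GN} and Topp and Yangari~\cite{TY}. The large time problem was raised by Ley, Topp and Yangari~\cite{LTY}, whose paper is our starting point. For autonomous Hamiltonians they proved H\"older estimates for bounded solutions, uniformly in time (see also~\cite{MS}). They obtained convergence when $H=F(x,p)-f(x)$ is of Namah-Roquejoffre type, $F$ is nondegenerate at $p=0$, and every point of $Z=\operatorname{argmin}f$ is joined to $\operatorname{argmin}g$ by a sufficiently regular curve in $Z$. They also exhibited the obstruction to the classical argument: a bounded function whose Caputo derivative has a sign may oscillate forever. We know of no earlier result on the large time behavior of~\eqref{eq} with a time-dependent Hamiltonian.

We show that the memory in fact forces convergence, in a generality that has no counterpart for $\alpha=1$. The relevant \textsl{ergodic problem} is to find $c(\omega)$ and $v(x,\omega)$ such that
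\begin{equation}\label{ergodic}
\da v+H(x,Dv,\omega)=c(\omega)\quad\text{in }\T^N,\text{ for a.e. }\omega,
\end{equation}
where $\da$ acts along the orbits of $\theta$. Under~\eqref{H1}-\eqref{H2}, this problem always has bounded solutions. They are almost periodic for almost periodic forcing, with no condition on the frequencies (Theorem~\ref{teoerg}). Our main result, Theorem~\ref{main}, states that if~\eqref{H3} also holds, then almost surely
\begin{equation}\label{expansion}
u(x,t,\omega)+\frac1{\Gamma(\alpha)}\int_0^t\frac{c(\theta_s\omega)}{(t-s)^{1-\alpha}}\,ds=v_g(x,\theta_t\omega)+o(1)\quad\text{uniformly in $x$, as }t\to+\infty.
\end{equation}
The profile $v_g$ solves~\eqref{ergodic}. It is the greatest subsolution $w$ whose time average $\bar w$ satisfies $\int(\bar w-g)\,d\mu\leq0$ for all Mather measures $\mu$. We need neither strict convexity, nor mixing, nor uniqueness in~\eqref{ergodic}.

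For periodic forcing, $c$ can be taken constant and there is no exceptional set, so the Fathi-Mather phenomenon disappears. The autonomous case answers the question of~\cite{LTY} for all convex coercive Hamiltonians (Corollary~\ref{coro}). For almost periodic forcing, on the other hand, the exceptional set can be residual (Theorem~\ref{counter}).

The proof has three steps. The first is a Lipschitz estimate in $x$, uniform in time. As in~\cite{LTY}, we use the Ishii-Lions method~\cite{IL,BCI} in the time variable, but we apply it in the variable $\log t$, which allows a H\"older exponent larger than $\alpha$. The second step is a rigidity property: the difference of two stationary solutions attains its maximum at a point which does not move. Together with standard tools for skew-product flows~\cite{Fu,SY}, it solves~\eqref{ergodic}. In the third step, the memory of the initial datum plays the role of a discount of size $t^{-\alpha}$. Accordingly, our description of $v_g$ is modeled on the vanishing discount limit of Davini, Fathi, Iturriaga and Zavidovique~\cite{DFIZ} (see also~\cite{NZ}), and we construct Mather measures by duality, in the spirit of Ishii, Mitake and Tran~\cite{IMT}.

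Sections~\ref{secreg}, \ref{secerg} and~\ref{secLTB} carry out these three steps. Section~\ref{secex} contains the counterexample.

\medskip
\noindent{\bf Notations and preliminaries.}
Decreasing $\gamma$, we assume $\gamma\leq\alpha$ and $\alpha+\gamma<1$, and we set $\beta=\alpha+\gamma/2$. The symbols $\|\cdot\|$ and $\osc$ denote the sup norm and the oscillation over $\T^N$. We write $\kappa(t)=\int_t^\infty K=t^{-\alpha}/\Gamma(1-\alpha)$ and
\[
\cN\phi(t)=\int_0^\infty\|\phi(t)-\phi(t-s)\|K(s)\,ds,\qquad I^\alpha f(t)=\frac1{\Gamma(\alpha)}\int_0^t\frac{f(s)\,ds}{(t-s)^{1-\alpha}},
\]
with $I^\alpha f=0$ for $t\leq0$. We have $[I^\alpha f]_{C^\alpha}\leq C\sup|f|$. If $f\in C^\gamma$, then $I^\alpha f$ is locally $C^{\alpha+\gamma}$ for $t>0$ and $\da I^\alpha f=f$, see~\cite{SKM}.

Let $J_\lambda$ be the convolution with $-\frac{d}{ds}E_\alpha(-\lambda s^\alpha)$, where $E_\alpha$ is the Mittag-Leffler function. This kernel is a probability density on $(0,\infty)$ with Laplace transform $\lambda/(\lambda+z^\alpha)$. Suppose that $\phi$ is constant on $(-\infty,0]$, continuous on $(0,\infty)$, and satisfies $\cN\phi\leq C(t^{-\alpha}+t^\alpha)$. Taking Laplace transforms gives
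\begin{equation}\label{linear}
\phi=\phi(0)+I^\alpha\da\phi,\qquad \da J_\lambda\phi=J_\lambda\da\phi=\lambda(\phi-J_\lambda\phi).
\end{equation}

Viscosity solutions are continuous and are understood as in~\cite{GN}. Where a test function touches a solution $u$, the integral $\da u$ converges and may be used in the viscosity inequality, including at the final time. By~\cite{GN}, the Cauchy problem has a unique solution if the Hamiltonian is uniformly continuous. If $u$ is locally $C^\beta$ in time, uniformly in $x$, then $\da u$ is continuous, and the equation is equivalent to the family of stationary viscosity equations obtained by freezing $t$.

Suppose that, in this frozen sense, $\da v_1+H(x,Dv_1,\theta_t\omega)\leq b_1$ and $\da v_2+H(x,Dv_2,\theta_t\omega)\geq b_2$, where $b_1,b_2$ are continuous and one of $v_1,v_2$ is Lipschitz in $x$. Let $z=v_1-v_2$ and $M(t)=\max z(\cdot,t)$. Then
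\begin{equation}\label{max}
\da M(t)\leq\da z(x,t)\leq(b_1-b_2)(x,t)\quad\text{for every }x\in\operatorname{argmax}z(\cdot,t).
\end{equation}
The second inequality comes from the usual doubling of the space variable. The first follows from~\eqref{Caputo}, and \emph{it is an equality only if $x\in\operatorname{argmax}z(\cdot,s)$ for all $s\leq t$}. The comparison principle follows from~\eqref{max}: if $z\leq0$ for $t\leq0$, then $\da z>0$ at a positive maximum of $z$ over $\T^N\times[0,T]$.

Finally, we use Birkhoff's theorem in the following form. If $F:\Omega\to C(\T^N)$ is bounded and measurable, then for all $\omega$ in an invariant set of full measure,
\begin{equation}\label{Birk}
\int_\R k(\tau)F(\theta_{T\tau}\omega)\,d\tau\longrightarrow\EE F\int_\R k\quad\text{as }T\to+\infty,\text{ for every }k\in L^1(\R).
\end{equation}

\section{Regularity Estimates.}\label{secreg}

We begin with an interior estimate in time.

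\begin{teo}\label{teotime}
Let $0<T\leq1$ and $b\in C^\gamma([0,T])$. Let $u$ be bounded and continuous on $\T^N\times(-\infty,T]$, and a viscosity solution of $\da u+H(x,Du,\theta_t\omega)=b(t)$ for $0<t\leq T$. Set
\[
W=T^\alpha(1+\|b\|_{C^\gamma})+\sup_{s,t\leq T}\|u(s)-u(t)\|.
\]
Then, with $C$ depending only on $\alpha,\gamma,C_H$,
\[
\|u(s)-u(t)\|\leq CW|\log(s/t)|^\beta\quad\text{for }0<s,t\leq T,\qquad \cN u(T)\leq CWT^{-\alpha}.
\]
\end{teo}

\begin{proof}
Put $\tilde K(h)=e^{-h}K(1-e^{-h})\geq e^{-h}K(h)$ and $k_t(\sigma)=t^\alpha K(t+\sigma)$. A change of variables gives
\begin{equation}\label{logform}
t^\alpha\da u(x,t)=\int_0^\infty(u(x,t)-u(x,te^{-h}))\tilde K(h)\,dh+\int_0^\infty(u(x,t)-u(x,-\sigma))k_t(\sigma)\,d\sigma.
\end{equation}
We have $\int h^\beta\tilde K<\infty$, $\int k_t=\kappa(1)$ and $\int|k_s-k_t|\leq C|\log(s/t)|$, the last because $|t\partial_tk_t|\leq Ck_t$. In particular, the second estimate follows from the first.

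Let $L=C_1W$ with $C_1\geq1$, and suppose that $u(x,s)-u(x,t)-L|\log(s/t)|^\beta$ takes a positive value. Consider
\[
\Phi=u(x,s)-u(y,t)-L|\log(s/t)|^\beta-|x-y|^2/\e,\qquad0<s,t\leq T.
\]
At points where $\Phi$ is at least that value, $|\log(s/t)|$ is bounded and $|x-y|=O(\sqrt\e)$. By uniform continuity, $|s-t|$, and hence $s$ and $t$, stay away from $0$ there, uniformly for small $\e$. So $\Phi$ has a maximum point $(x,y,s,t)$ with $s\neq t$. Write $p=2(x-y)/\e$, $d=\log(s/t)$, $r=|d|$, $H_s=H(x,p,\theta_s\omega)$ and $H_t=H(y,p,\theta_t\omega)$. The viscosity inequalities are
\begin{equation}\label{visc}
A:=s^\alpha\da u(x,s)\leq s^\alpha(b(s)-H_s),\qquad B:=t^\alpha\da u(y,t)\geq t^\alpha(b(t)-H_t).
\end{equation}
By maximality, for $h,h'\geq0$,
\begin{equation}\label{couple}
[u(x,s)-u(x,se^{-h})]-[u(y,t)-u(y,te^{-h'})]\geq L(r^\beta-|d-h+h'|^\beta).
\end{equation}
For $h'=0$ the right side is at least $-Lh^\beta$, so $A\geq-CL$ by~\eqref{logform}. With~\eqref{visc} and~\eqref{H1} we get
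\begin{equation}\label{Hs}
s^\alpha(1+|H_s|)\leq CL.
\end{equation}
Thus $p$ stays bounded as $\e\to0$. Along a subsequence all the variables converge, and we keep their names for the limits. These satisfy $x=y$, $u(x,s)-u(x,t)\geq Lr^\beta$ and $0<r\leq C_1^{-1/\beta}$.

We now bound $A-B$ from below using~\eqref{logform}. For $h\leq r$ we add the inequalities~\eqref{couple} for the pairs $(h,0)$ and $(0,h)$. For $h>r$ we use the pair $(h,h)$. In the limit, the terms with $\tilde K$ contribute at least
\[
L\int_0^r\big(2r^\beta-(r-h)^\beta-(r+h)^\beta\big)\tilde K(h)\,dh\geq c_0Lr^{\beta-\alpha},
\]
where $c_0>0$ by strict concavity. The other terms converge to
\[
(u(x,s)-u(x,t))\int k_s+\int(u(x,t)-u(x,-\sigma))(k_s-k_t)(\sigma)\,d\sigma\geq-CWr.
\]
On the other hand, $|t-s|\leq r$ and $|t^\alpha-s^\alpha|\leq Crs^\alpha$. Hence~\eqref{H2} and~\eqref{Hs} give, in the limit,
\[
t^\alpha H_t-s^\alpha H_s+s^\alpha b(s)-t^\alpha b(t)\leq CLr^\gamma.
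\]
By~\eqref{visc} we obtain $c_0r^{\gamma/2}\leq Cr^\gamma$. This contradicts $0<r\leq C_1^{-1/\beta}$ if $C_1$ is large.
\end{proof}

Therefore every viscosity solution has a continuous Caputo derivative for $t>0$, is Lipschitz in $x$ by~\eqref{H1}, and can be used in~\eqref{max}. We now make these bounds uniform in time.

\begin{teo}\label{teolip}
Problem~\eqref{eq} has a unique viscosity solution. It is continuous in $(x,t,\omega)$, and $|Du|+|\da u|\leq C$ in $Q$, with $C$ independent of $\omega$.
\end{teo}

\begin{proof}
\noindent{\it Step 1. Existence.} The Hamiltonian $H_k=\min\{H,k+|p|/(2C_H)\}$, $k>0$, is uniformly continuous and satisfies~\eqref{H1}-\eqref{H2} with constant $2C_H$. Let $u_k$ be the corresponding solution. By comparison, $|u_k-g|\leq Ct^\alpha$. Theorem~\ref{teotime}, applied on $(0,t]$ if $t\leq1$ and on $(t-1,t]$ otherwise, gives $\cN u_k(t)\leq C(1+t^\alpha)$ with $C$ independent of $k$. If $k>C(1+T^\alpha)$, then $-\da u_k<k$ on $(0,T]$, so $u_k$ solves~\eqref{eq} there. Uniqueness follows by comparison, and continuity in $\omega$ by stability.

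\smallskip
\noindent{\it Step 2. A bound in terms of the oscillation.} Let $m(t)$ and $M(t)$ be the minimum and maximum of $u(\cdot,t)$. Put $o=M-m$ and $h_0=\max|H(\cdot,0,\cdot)|$. By~\eqref{max}, $\da m\geq-h_0$ and $\da M\leq h_0$. Fix $T$ and let $W=1+\sup_{t\leq T}o(t)$. In what follows $t\leq T$, and the constants do not depend on $T$ or $\omega$. With $J=J_1$, \eqref{linear} gives
\begin{equation}\label{gauge}
-h_0\leq m-Jm\leq M-JM+Jo\leq h_0+W.
\end{equation}
Let $a=J^2m$. The functions $\da Jm=m-Jm$ and $\da a=Jm-a=J(m-Jm)$ are bounded by $CW$. Hence so are $u-a$ and $\da(\da a)=\da Jm-\da a$. In particular $\|\da a\|_{C^\alpha}\leq CW$. We apply Theorem~\ref{teotime} to $u-a$, with $b=-\da a$, on intervals of length one, and we use Step 1 for $t\leq1$. This yields $|\da u|\leq CW$, and then $|Du|\leq CW$ by~\eqref{H1}.

\smallskip
\noindent{\it Step 3. Bound on $W$.} Let $\ell(t)=\int_{\T^N}(u-m)\,dx\in[0,W]$. Integrating~\eqref{H1} and using $\da m\geq-h_0$, we find $\|Du(t)\|_{L^1}\leq C-C_H\da\ell(t)$. Mollification at scale $\delta$ gives $o\leq2\delta\|Du\|_{L^\infty}+C_\delta\|Du\|_{L^1}$. Thus, for all $t\leq T$ including negative ones,
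\[
o\leq C\delta W+C_\delta(C-C_H\da\ell).
\]
By~\eqref{linear}, $J_\lambda\da\ell\geq-\lambda W$ and $o\leq J_\lambda o+2h_0/\lambda$. Therefore
\[
W\leq1+C\delta W+C_\delta(C+C_H\lambda W)+2h_0/\lambda.
\]
Choosing first $\delta$ and then $\lambda$ small, we get $W\leq C$.
\end{proof}

\section{Stationary solutions of the ergodic problem.}\label{secerg}

Convexity is not used in this section. For functions on $\T^N\times\R$ we set
\[
\|v\|_*=\sup|v|+\sup\frac{|v(x,t)-v(y,s)|}{|x-y|+|t-s|^\beta}.
\]
For $w:\T^N\times\Omega\to\R$ we write $w_\omega(x,t)=w(x,\theta_t\omega)$ and $\bar w(x)=\EE w(x,\cdot)$. Let $\cS$ be the space of Borel functions $w$ such that $\sup_\omega\|w_\omega\|_*<\infty$. For $w\in\cS$, the function $\da w(x,\omega):=\da w_\omega(x,0)$ has expectation zero. Functions defined on an invariant set of full measure are extended by zero.

A solution of~\eqref{ergodic} is a pair $(c,v)\in\cS^2$ with $c$ independent of $x$. By Fubini's theorem and stability, the equation then holds on an invariant set of full measure.

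\begin{teo}\label{teoerg}
Assume~\eqref{H1}-\eqref{H2}.
\begin{itemize}
\item[(i)] Problem~\eqref{ergodic} has a solution. In the periodic case, $c$ can be chosen constant.
\item[(ii)] If $(c_1,v_1)$ and $(c_2,v_2)$ are solutions, then $c_1-c_2=\da\max_x(v_1-v_2)$ a.s. In particular, $\bar c=\EE c$ is unique. If $c_1=c_2$, then
\[
\max_x(v_1-v_2)(x,\omega)=\max_x(\bar v_1-\bar v_2)(x)\quad\text{a.s.}
\]
\item[(iii)] If the flow $\theta$ is minimal, there is a continuous solution $(c,v)$. Every solution with this $c$ is a.s. equal to a continuous one.
\end{itemize}
\end{teo}

Let $X_R$ be the set of triples $(v,c,\omega)$ such that $\|v\|_*,\|c\|_*\leq R$ and
\[
\da v+H(x,Dv,\theta_t\omega)=c(t)\quad\text{in }\T^N\times\R.
\]
It is compact for local uniform convergence, and time translation is a continuous flow on it. The proof of the theorem rests on two lemmas.

\begin{lema}\label{rigid}
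Consider a translation invariant probability measure on pairs of elements $(v_1,c_1,\omega)$, $(v_2,c_2,\omega)$ of $X_R$ with the same $\omega$. Let $M(t)$ and $m(t)$ be the maximum and minimum of $z=v_1-v_2$ at time $t$. Almost surely, $M-m$ is constant, $\da M=\da m=c_1-c_2$, and there are points $x^\pm$ such that
\[
z(x^+,t)=M(t),\qquad z(x^-,t)=m(t)\qquad\text{for all }t\in\R.
\]
If $c_1=c_2$ a.s., then $M$ and $m$ are a.s. constant in time.
\end{lema}

\begin{proof}
By~\eqref{max}, $\da M\leq c_1-c_2\leq\da m$. The two extreme terms are continuous in $t$ and have expectation zero. So, almost surely, equality holds at all times. By the equality case in~\eqref{max}, the compact sets $\operatorname{argmax}z(\cdot,t)$ are nonincreasing in $t$. They therefore have a common point $x^+$. The same argument gives $x^-$.

Next, a stationary process $\phi$ with $\|\phi\|_*\leq C$ and $\da\phi=0$ is constant in time, because
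\[
0=\EE[\phi(0)\da\phi(0)]=\frac12\int_0^\infty\EE|\phi(0)-\phi(-s)|^2K(s)\,ds.
\]
We apply this to $M-m$, and to $M$ and $m$ when $c_1=c_2$.
\end{proof}

The second lemma shows that a nonnegative function with nonpositive Caputo derivative cannot oscillate, as in the example of~\cite{LTY}, once its time averages tend to zero.

\begin{lema}\label{mean}
Let $d:\R\to[0,D]$ be continuous, with $\cN d<\infty$ and $\da d\leq0$ on $(0,T]$. Then, for $0<\delta<1/2$,
\[
d(T)\leq C(\alpha)D\delta^\alpha+\frac{\alpha}{\delta T}\int_0^Td(t)\,dt.
\]
\end{lema}

\begin{proof}
Let $\bar t$ maximize $d(t)+2Dt/T$ on $[0,T]$. Then $\bar t\geq T/2$, $d(\bar t)\geq d(T)$, and $d(\bar t)-d(\bar t-s)\geq-2Ds/T$ for $0<s\leq\delta T$. Hence
\[
0\geq\da d(\bar t)\geq-\frac{2D}T\int_0^{\delta T}sK(s)\,ds+d(T)\kappa(\delta T)-K(\delta T)\int_0^Td-D\kappa(T/2).
\]
It remains to divide by $\kappa(\delta T)$.
\end{proof}

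\begin{proof}[Proof of Theorem~\ref{teoerg}]
\noindent{\it Step 1. Entire solutions.} Let $X\subset X_R$ be the closed invariant set defined by $c=-\min_xv$. We claim that it projects onto $\Omega$ when $R$ is large.

Let $u$ solve~\eqref{eq} with $g=0$, and put $v=u-J_1\min_xu$. By~\eqref{linear}, $v$ solves the equation with right side $-\min_xv$ for $t>0$. By~\eqref{gauge} and Theorem~\ref{teolip}, $v$, $Dv$ and $\da v$ are bounded. So $v$ is uniformly $C^\alpha$ in time, and then uniformly $C^\beta$ for $t\geq1$ by Theorem~\ref{teotime}. We apply this with $\theta_{-n}\omega$ in place of $\omega$, translate time by $n$, and let $n\to\infty$ along a subsequence. The claim follows.

We also note the following fact.
\begin{equation}\label{norm}
\text{Two elements of $X$ over the same $\omega$ coincide if $v_1-v_2$ is independent of $x$.}
\end{equation}
Indeed, $a=v_1-v_2$ solves $\da a+a=0$. A limit of translates of $a$ attains $\sup|a|$ in absolute value, and at that point $a\,\da a\geq0$. So $a=0$.

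\smallskip
\noindent{\it Step 2. Proof of (i).} By the Krylov-Bogolyubov argument, the compact convex set of invariant probability measures on $X$ which project to $\PP$ is nonempty. An extreme point $\QQ$ of this set is ergodic, since $\PP$ is. Let $(\QQ_\omega)$ be its disintegration over $\PP$. Here and later, we take disintegrations of invariant measures to be equivariant on an invariant set of full measure, see~\cite[Appendix B]{Zi}.

We apply Lemma~\ref{rigid} to $\int\QQ_\omega\otimes\QQ_\omega\,d\PP$. Almost surely, $z(x^+,t)-z(x^-,t)$ equals the constant $\osc z$ for all $t$. Since $\QQ$ is ergodic, $v_1$ and $v_2$ almost surely have the same time average in $C(\T^N)$. Averaging in time gives $\osc z=0$, and~\eqref{norm} gives $v_1=v_2$. Thus $\QQ_\omega$ is a Dirac mass for a.e. $\omega$. Evaluating its atom at $t=0$ gives a solution $(c,v)$.

If $\Omega=\R/\Z$, let $a$ be the periodic (Weyl) fractional integral of $\bar c-c$, see~\cite[\S19]{SKM}. It is a convolution with an integrable kernel, so $a\in C^\beta$, and $\da a=\bar c-c$. Then $(\bar c,v+a)$ is a solution.

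\smallskip
\noindent{\it Step 3. Proof of (ii).} The first identity is contained in Lemma~\ref{rigid}. If $c_1=c_2$, the same lemma gives $z(x,t)\leq z(x^+,t)=M(0)$ for all $(x,t)$, and we average in time.

\smallskip
\noindent{\it Step 4. Proof of (iii).} Let $Y\subset X$ be a minimal set. For fixed $x,y$, the number $\sup_t(v(x,t)-v(y,t))$ is the same for all elements of $Y$, because every orbit is dense in $Y$. So if the measure in Lemma~\ref{rigid} is carried by pairs of elements of $Y$, the constant $z(x^+,t)-z(x^-,t)=\osc z$ vanishes almost surely.

Now take any two elements of $Y$ over the same $\omega$, and let $d(t)=\osc(v_1-v_2)(\cdot,t)$. The empirical measures of this pair over $[-T,0]$ accumulate only at invariant measures. Therefore $\frac1T\int_{-T}^0d\to0$. Since $\da d\leq0$ by~\eqref{max}, Lemma~\ref{mean} gives $d(0)=0$, and likewise $d\equiv0$. By~\eqref{norm}, the projection $Y\to\Omega$ is injective. It is onto because $\Omega$ is minimal. Its inverse is continuous and gives a continuous solution, whose right side we call $c$.

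Let $(c,v)$ be any solution with this $c$. Let $Y'\subset X_{R'}$ be the support of the law of $(v_\omega,c_\omega,\omega)$, and let $Y''\subset Y'$ be minimal. Elements of $Y'$ over $\omega$ all have right side $c_\omega$. For an invariant measure on pairs from $Y''$, the functions $z(x^\pm,\cdot)$ are therefore constant. They vanish because $\sup_tV(x,t)$ is the same for all elements $(V,c_\omega,\omega)$ of $Y''$. The preceding argument, with $d=\|v_1-v_2\|$, shows that $Y''$ is the graph of a continuous solution $v'$. By (ii), the continuous function $(V,c_\omega,\omega)\mapsto\|V(\cdot,0)-v'(\cdot,\omega)\|$ is constant on $Y'$. It vanishes on $Y''$, so $v=v'$ a.s.
\end{proof}

\section{Ergodic Large Time Behavior.}\label{secLTB}

From now on we assume~\eqref{H3} and fix any solution $(c,v_0)$ of~\eqref{ergodic}. By convexity, a Lipschitz function of $x$ is a viscosity subsolution if and only if it is a subsolution almost everywhere. We may therefore average subsolutions.

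Let $\cC$ be the set of bounded Borel functions $\varphi$ on $\T^N\times\Omega$ such that every $\varphi_\omega$ is continuous and, for some $w\in\cS$,
\begin{equation}\label{sub}
\da w+H(x,Dw,\omega)\leq\varphi(x,\omega)\quad\text{in }\T^N,\text{ for a.e. }\omega.
\end{equation}
This set is convex. A \textsl{Mather measure} is a probability measure $\mu$ on $\T^N\times\Omega$ with second marginal $\PP$ such that
\begin{equation}\label{Mather}
\int\varphi\,d\mu\geq\bar c\quad\text{for all }\varphi\in\cC.
\end{equation}
When $\Omega$ is a point, this is the dual description of the usual projected Mather measures. We set
\[
\cA_g=\Big\{w\in\cS:\ \text{\eqref{sub} holds with }\varphi=c,\text{ and }\int(\bar w-g)\,d\mu\leq0\text{ for all Mather measures }\mu\Big\}.
\]
This set contains $v_0-C$ for $C$ large.

\begin{teo}\label{main}
Assume~\eqref{H1}, \eqref{H2} and~\eqref{H3}. The set $\cA_g$ has a greatest element $v_g$ for the almost sure order, and $(c,v_g)$ solves~\eqref{ergodic}. For all $\omega$ in an invariant set of full measure, the solution of~\eqref{eq} satisfies~\eqref{expansion}.
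\end{teo}

Let $U(x,t,\omega)=u(x,t,\omega)+I^\alpha c_\omega(t)$. It equals $g$ for $t\leq0$ and solves the equation with right side $c_\omega$ for $t>0$. We work on an invariant set of full measure where $v_0$ solves~\eqref{ergodic}. There, comparison with $v_0\pm C$ and Theorems~\ref{teotime} and~\ref{teolip} give, for $t,h>0$ and uniformly in $\omega$,
\begin{equation}\label{Ubounds}
\begin{gathered}
|U|+|DU|+|\da U|\leq C,\qquad\cN U(t)\leq C(1+t^{-\alpha}),\\
\|U(t+h)-U(t)\|\leq Ch^\beta(1+t^{-\beta}).
\end{gathered}
\end{equation}
We need three lemmas. The first one produces Mather measures.

\begin{lema}\label{dual}
Let $q\in C(\T^N)$ be such that $\EE\max_x(\varphi+\lambda q)\geq\bar c$ for all $\varphi\in\cC$ and $\lambda>0$. Then there is a Mather measure with $\int q\,d\mu\geq0$. The hypothesis holds for $q=0$.
\end{lema}

\begin{proof}
The functional $P(\varphi)=\EE\max_x\varphi$ is sublinear on $L^1(\Omega;C(\T^N))$, and $P\geq\bar c$ on the convex set $\cC+(0,\infty)q$. By the Mazur-Orlicz form of the Hahn-Banach theorem, there is a linear $\ell\leq P$ such that $\ell\geq\bar c$ on this set. Since $\EE\min_x\varphi\leq\ell(\varphi)\leq\EE\max_x\varphi$, the restriction of $\ell$ to $C(\T^N\times\Omega)$ is a probability measure $\mu$ with second marginal $\PP$. By density, $\mu$ represents $\ell$ on the whole space. Letting $\lambda\to0$ gives~\eqref{Mather}, and letting $\lambda\to\infty$ gives $\int q\,d\mu\geq0$.

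If~\eqref{sub} holds, then $\da\max_x(w-v_0)\leq\max_x\varphi-c$ by~\eqref{max}. Taking expectations proves the last assertion.
\end{proof}

\begin{lema}\label{lower}
Let $w\in\cA_g$. For all $\omega$ in an invariant set of full measure,
\[
\limsup_{t\to\infty}\,\max_x\,\big(w(x,\theta_t\omega)-U(x,t,\omega)\big)\leq0.
\]
\end{lema}

\begin{proof}
Let $\e>0$ and $q=\bar w-g-\e$. The integral of $q$ against every Mather measure is negative. By Lemma~\ref{dual}, there are $\lambda>0$ and a pair $(w',\varphi)$ satisfying~\eqref{sub} such that $c':=\max_x(\varphi+\lambda q)$ has $\EE c'<\bar c$. We fix an orbit on which both subsolution inequalities hold and~\eqref{Birk} holds for $w$ and $c'-c$. All functions are evaluated along this orbit.

Take a smooth $\eta:\R\to[0,1]$ with $\eta=0$ for $t\leq0$ and $\eta=\kappa/\lambda$ for large $t$. Splitting the integral at $s=t/2$ shows that $\cN\eta(t)=O(t^{-2\alpha})$ as $t\to\infty$. For bounded $y$ we have $|\da(\eta y)-\eta\da y|\leq\sup|y|\,\cN\eta$. By convexity, $V=(1-\eta)w+\eta w'$ therefore satisfies
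\[
\da V+H(x,DV,\theta_t\omega)\leq c+\eta(\varphi-c)+C\cN\eta.
\]
Let $z=V-U$, so that $z=w-g$ for $t\leq0$. Define $M(t)=\max z(\cdot,t)$ for $t>0$ and $M(t)=0$ for $t\leq0$. If $t>0$ and $x\in\operatorname{argmax}z(\cdot,t)$, then $\da M(t)\leq\da z(x,t)+\int_t^\infty z(x,t-s)K(s)\,ds$. By~\eqref{max},
\begin{equation}\label{key}
\da M(t)\leq\eta(t)(\varphi-c)(x,t)+\int_t^\infty(w(x,t-s)-g(x))K(s)\,ds+C\cN\eta(t).
\end{equation}
By~\eqref{Birk}, the integral equals $\kappa(t)(q(x)+\e+o(1))$, uniformly in $x$. For large $t$, the first term is at most $\kappa(t)(\lambda^{-1}(c'-c)(t)-q(x))$. The terms in $q$ cancel, and we get $\da M\leq\kappa h$, where $h$ is bounded on $(0,\infty)$ and $h=\lambda^{-1}(c'-c)+\e+o(1)$ at infinity. By~\eqref{linear} and~\eqref{Birk},
\[
M(t)\leq I^\alpha(\kappa h)(t)=\int_0^1\frac{\tau^{-\alpha}(1-\tau)^{\alpha-1}}{\Gamma(\alpha)\Gamma(1-\alpha)}\,h(t\tau)\,d\tau\longrightarrow\frac{\EE c'-\bar c}\lambda+\e<\e.
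\]
Since $V-w\to0$ uniformly, we conclude by letting $\e\to0$ along a sequence.
\end{proof}

In the opposite direction, we only estimate the averages
\[
U_n(x,\omega)=\frac1n\int_0^\infty e^{-t/n}U(x,t,\omega)\,dt.
\]

\begin{lema}\label{upper}
Let $\mu$ be a Mather measure and $\bar\mu$ its marginal on $\T^N$. For all $\omega$ in an invariant set of full measure, $\limsup_{n\to\infty}\int(U_n(\cdot,\omega)-g)\,d\bar\mu\leq0$.
\end{lema}

\begin{proof}
The idea is to test~\eqref{Mather} with an average of solutions started at all past times.

\smallskip
\noindent{\it Step 1. A stationary test function.} Let $\Psi(\tau)=e^{-\tau}\mathbf 1_{\tau>0}$, $\psi(t)=n^{-1}\Psi(t/n)$, and $y(x,t,\omega)=U(x,t,\omega)-v_0(x,\theta_t\omega)$ for $t\in\R$. Set
\[
R(x,t,\omega)=\da(\psi y)-\psi\,\da y=\int_0^\infty(\psi(t)-\psi(t-s))\,y(x,t-s,\omega)K(s)\,ds.
\]
Then $|R|\leq C\cN\psi\in L^1(\R)$. For a Borel function $F:\Omega\to[0,1]$, define
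\begin{align*}
w(x,\omega)&=v_0(x,\omega)+\int_\R F(\theta_{-t}\omega)\,(\psi y)(x,t,\theta_{-t}\omega)\,dt,\\
\varphi(x,\omega)&=c(\omega)+\int_\R F(\theta_{-t}\omega)\,R(x,t,\theta_{-t}\omega)\,dt.
\end{align*}
Replacing $\omega$ by $\theta_h\omega$ in these integrals amounts to replacing the middle argument $t$ by $t+h$. Hence $\varphi_\omega$ is continuous, $w\in\cS$ by~\eqref{Ubounds}, and $\da w$ is computed by applying $\da$ to $\psi y$ under the integral.

The function $w(\cdot,\omega)$ is a convex combination of $v_0(\cdot,\omega)$ and the functions $U(\cdot,t,\theta_{-t}\omega)$, $t>0$. All of them solve stationary equations with the same Hamiltonian $H(\cdot,\cdot,\omega)$. By convexity,
\[
H(x,Dw,\omega)\leq c-\da v_0-\int_\R F(\theta_{-t}\omega)\,(\psi\,\da y)(x,t,\theta_{-t}\omega)\,dt=\varphi-\da w.
\]
Thus $\varphi\in\cC$. Write $\mu=\mu_\omega(dx)\,\PP(d\omega)$. By~\eqref{Mather} and the invariance of $\PP$, we have $\EE[FG_n]\geq0$, where
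\[
G_n(\omega)=\int_\R\int_{\T^N}R(x,t,\omega)\,\mu_{\theta_t\omega}(dx)\,dt.
\]
Since $F$ is arbitrary, $G_n\geq0$ a.s. Moreover, $G_n(\theta_h\omega)=\iint R(x,t-h,\theta_h\omega)\mu_{\theta_t\omega}(dx)\,dt$ is continuous in $h$. So $G_n\geq0$ for all $n$ on an invariant set of full measure.

\smallskip
\noindent{\it Step 2. The limit $n\to\infty$.} The kernel $k(\tau,\sigma)=(\Psi(\tau)-\Psi(\sigma))K(\tau-\sigma)\mathbf 1_{\sigma<\tau}$ belongs to $L^1(\R^2)$. By scaling,
\[
n^\alpha G_n(\omega)=\iint k(\tau,\sigma)\int_{\T^N}y(x,n\sigma,\omega)\,\mu_{\theta_{n\tau}\omega}(dx)\,d\sigma\,d\tau.
\]
On an invariant set of full measure, we may replace $\mu_{\theta_{n\tau}\omega}$ by $\bar\mu$ with an error $o(1)$. Indeed, by density in $L^1$ it suffices to check this when $k$ is the indicator of a rectangle $I\times I'$. In that case, the functions $\int_{I'}y(\cdot,n\sigma,\omega)\,d\sigma$ stay in a compact subset of $C(\T^N)$, while $\int_I(\mu_{\theta_{n\tau}\omega}-\bar\mu)\,d\tau\to0$ weakly by Birkhoff's theorem.

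Since $\int(1-e^{-s})K(s)\,ds=1$, the function $k_0(\sigma)=\int k(\tau,\sigma)\,d\tau$ equals $-e^{-\sigma}$ for $\sigma>0$. Since $\iint k=0$, we also have $\int_{-\infty}^0k_0=1$. Recalling that $y=g-v_0$ for negative times and using~\eqref{Birk}, we conclude that
\[
0\leq n^\alpha G_n(\omega)=\int\big[(g-\bar v_0)-(U_n(\cdot,\omega)-\bar v_0)\big]\,d\bar\mu+o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose a sequence $(w_j)$ dense in $\cA_g$ for the norm of $L^1(\Omega;C(\T^N))$. Choose also a sequence of Mather measures whose marginals on $\T^N$ are weakly dense among all such marginals.

We may assume that $c$ and the $w_j$ are continuous. To see this, replace $\Omega$ by the closure of the image of $\omega\mapsto(\omega,c_\omega,((w_j)_\omega)_j)$. This is a compact metric space with a continuous flow, and the map is an equivariant isomorphism of probability spaces.

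Fix $\omega$ in an invariant set of full measure on which Lemmas~\ref{lower} and~\ref{upper} hold for the two sequences, and~\eqref{Birk} holds for all continuous functions. By~\eqref{Ubounds} and~\eqref{linear}, the time translates of $U(\cdot,\cdot,\omega)$ are bounded and equicontinuous. Let $\QQ$ be any weak limit point of the probability measures
\[
\QQ_n=\frac1n\int_0^\infty e^{-t/n}\,\delta_{(U(\cdot,\,\cdot+t,\,\omega),\ \theta_t\omega)}\,dt.
\]
It is translation invariant and has second marginal $\PP$. By stability and Lemma~\ref{lower}, it is carried by pairs $(V,\omega')$ such that $(V,c_{\omega'},\omega')\in X_R$ for a fixed $R$, and $V(\cdot,0)\geq w_j(\cdot,\omega')$ for all $j$. By density,
\begin{equation}\label{above}
V(\cdot,0)\geq w(\cdot,\omega')\quad\QQ\text{-a.s., for every }w\in\cA_g.
\end{equation}

Let $w_*(x,\omega')=\int V(x,0)\,\QQ_{\omega'}(dV)$. By equivariance, $w_*(x,\theta_t\omega')=\int V(x,t)\,\QQ_{\omega'}(dV)$. Hence $w_*\in\cS$, and by convexity it satisfies~\eqref{sub} with $\varphi=c$. Its mean $\bar w_*$ is the uniform limit of a subsequence of $U_n(\cdot,\omega)$. Lemma~\ref{upper} then shows that $w_*\in\cA_g$.

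We can thus take $w=w_*$ in~\eqref{above}. A random variable which dominates its conditional expectation is equal to it, so $V(\cdot,0)=w_*(\cdot,\omega')$ $\QQ$-a.s. By invariance, $V=(w_*)_{\omega'}$ a.s., and $(c,w_*)$ solves~\eqref{ergodic}. By~\eqref{above}, $w_*$ is the greatest element $v_g$ of $\cA_g$. In particular, it does not depend on $\omega$ or $\QQ$.

Now repeat the argument with $v_g$ included among the $w_j$, and put $d(t)=\|U(\cdot,t,\omega)-v_g(\cdot,\theta_t\omega)\|$. Every limit point of $(\QQ_n)$ is carried by the graph of $v_g$. So $\frac1n\int_0^\infty e^{-t/n}d(t)\,dt\to0$, and hence $\frac1T\int_0^Td\to0$. By~\eqref{max}, $\da d\leq0$ for $t>0$. Lemma~\ref{mean} gives $d(t)\to0$, which is~\eqref{expansion}.
\end{proof}

\begin{cor}\label{coro}
Assume~\eqref{H1}, \eqref{H2} and~\eqref{H3}.
\begin{itemize}
\item[(i)] If the Hamiltonian is $1$-periodic in time, then for every $g$ there is a $1$-periodic solution $v_g$ of $\da v+H(x,Dv,t)=\bar c$ on $\T^N\times\R$ such that
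\[
u(x,t)+\frac{\bar c\,t^\alpha}{\Gamma(1+\alpha)}-v_g(x,t)\to0\quad\text{uniformly in $x$, as }t\to+\infty.
\]
\item[(ii)] If it is autonomous, then $v_g$ is independent of $t$. If moreover $H=F(x,p)-f(x)$ with $F\geq F(\cdot,0)=0$, then $v_g$ is the greatest subsolution of $F(x,Dv)=f-\min f$ such that $v\leq g$ on $Z=\operatorname{argmin}f$.
\item[(iii)] If it is almost periodic, then~\eqref{expansion} holds for Haar-almost every $\omega$, with $c$ and $v_g$ almost periodic in time.
\end{itemize}
\end{cor}

\begin{proof}
In (i) and (ii) we take $c=\bar c$ and note that $\Omega$ is a single orbit. When $H=F-f$, we have $\bar c=-\min f$, the function $-f$ belongs to $\cC$, and every $\varphi\in\cC$ satisfies $\varphi\geq-f$. So the Mather measures are exactly the probability measures on $Z$. For (iii) we use Theorem~\ref{teoerg}(iii).
\end{proof}

\section{Oscillating solutions for exceptional phases.}\label{secex}

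We finally show that ``almost every'' cannot be replaced by ``every'' in Corollary~\ref{coro}(iii).

\begin{teo}\label{counter}
There are an almost periodic Hamiltonian on $\T^1$ satisfying~\eqref{H1}, \eqref{H2}, \eqref{H3} and $H(\cdot,0,\cdot)=0$, and a Lipschitz function $g$, with the following property. For a residual set of $\omega$, there is no almost periodic $V:\R\to C(\T^1)$ such that $\|u(\cdot,t,\omega)-V(t)\|\to0$.
\end{teo}

\begin{proof}
Let $b(x)=|\sin\pi x|^{1/2}$. Take $0\leq g\leq1$ with $g\not\equiv1$ and $g=1$ on $\{b\leq3/4\}$. We consider
\[
H(x,p,\omega)=(b(x)-a(\omega))_+\,p+2(|p|-1)_+,
\]
where $a:\Omega\to[0,1/2]$ is continuous and uniformly Lipschitz along the flow. Since $H\geq|p|-2$, our assumptions hold. We may take $c=0$, and $0\leq u\leq1$ by comparison.

\smallskip
\noindent{\it Step 1. While $a\geq\delta>0$, the solution approaches $1$.} Take a smooth periodic $\zeta$ with $\zeta'=-4$ on $\{b\geq\delta\}$, and let $\lambda=1/\|\zeta'\|$. If $a(\theta_t\omega)\geq\delta$ on $[0,T]$, then $H(x,\lambda\zeta',\theta_t\omega)\leq-\lambda(1-g)$ on that interval. We repeat the computation leading to~\eqref{key} with $w=1$, $w'=1+\lambda\zeta$ and $\varphi=-\lambda(1-g)$. It gives $\da M\leq|\kappa-\lambda\eta|+C\cN\eta$ on $(0,T]$. Hence $u\geq1-\rho_\delta(t)$ on $[0,T]$, where
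\[
\rho_\delta=\lambda\|\zeta\|\eta+I^\alpha(|\kappa-\lambda\eta|+C\cN\eta).
\]
This function tends to $0$ at infinity and does not depend on $a$ or $T$.

\smallskip
\noindent{\it Step 2. Choice of $a$.} For $n\geq2$, choose $T_n\geq n$ such that $\rho_{2^{-n}}\leq1/n$ on $[T_n,\infty)$. Let $\chi_n:\R/P_n\Z\to[0,1]$ be $1$-Lipschitz and equal to $1$ on $[0,3T_n]$. Taking $P_n$ large, we can require that $\{\chi_n>0\}$ has relative measure at most $2^{-n}$. Let $\Omega$ be the closure of the diagonal image of $\R$ in $\prod_n\R/P_n\Z$, with its translation flow and its Haar measure. Put $a(\omega)=\sum_{n\geq2}2^{-n}\chi_n(\omega_n)$. Then $\PP(a=0)\geq1/2$. The set
\[
O_k=\{\omega:\ u(\cdot,\cdot,\omega)>1-1/k\text{ on }\T^1\times[T,2T]\text{ for some }T>k\}
\]
is open. By Step 1 it contains the forward orbit of $0$, so it is dense.

\smallskip
\noindent{\it Step 3. Typical phases.} Since $1/b$ is integrable, there are $\e>0$ and a continuous periodic $\xi$ with $b\,\xi'=\e-(1-g)$ for $x\neq0$. With $r=(1-a/b)_+\in[0,1]$, we have for $x\neq0$ and $\lambda>0$
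\[
H(x,\lambda\xi',\omega)+\lambda(1-g)\geq\lambda r\e+\lambda(1-r)(1-g)\geq\lambda\e\,\mathbf 1_{a(\omega)=0}.
\]
At $x=0$ the slope of $\xi$ is $+\infty$, so no test function touches it from below. The inequality thus holds on $\T^1$ in the viscosity sense. If $(w,\varphi)$ satisfies~\eqref{sub}, then~\eqref{max} gives
\[
\da\max_x(w-\lambda\xi)\leq\max_x(\varphi+\lambda(1-g))-\lambda\e\,\mathbf 1_{a=0}.
\]
Taking expectations, we see that Lemma~\ref{dual} applies to $q=1-g-\e/2$. So some Mather measure has $\int g\,d\mu\leq1-\e/2$, and therefore $\min\bar v_g\leq1-\e/2$. By Theorem~\ref{main} and~\eqref{Birk}, the open set
\[
O_k'=\{\omega:\ \min_xu(x,t,\omega)<1-\e/4\text{ for some }t>k\}
\]
has full measure, so it is dense.

Let $\omega$ belong to the residual set $\bigcap_k(O_k\cap O_k')$. An almost periodic $V$ asymptotic to $u$ would be arbitrarily close to $1$ on arbitrarily long intervals, hence identically $1$. This contradicts $\omega\in\bigcap_kO_k'$.
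\end{proof}

\end{document}
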